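\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sdist}{\operatorname{dist}^{\pm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The Allen-Cahn equation through singularities]{Optimal convergence rates of the Allen-Cahn equation to mean curvature flow through singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every bounded $C^{1,1}$ initial set, in every dimension and for all times, we show that the transition layer of the Allen-Cahn equation with well-prepared data stays between two level set flows started at distance $O(\eps)$. This removes the logarithm from the best previous estimate past singularities. It yields the optimal $L^1$ rate $\eps$, integrated in time, for almost every parallel surface of the initial interface. For mean convex data we prove that the nodal set approximates the arrival time up to $O(\eps^2|\log\eps|)$, that this order is sharp, and that the $L^1$ rate $\eps$ holds uniformly for all times.
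\end{abstract}

\maketitle

\section{Introduction}

Solutions of the Allen-Cahn equation
\begin{align}\label{AC}
\partial_t u_\eps=\Delta u_\eps-\frac1{\eps^2}W'(u_\eps)
\end{align}
with a double-well potential $W$ develop a layer of width $\eps$ which, in the limit $\eps\to0$, moves by mean curvature. Qualitatively this is known for all times, both for the level set flow \cite{ESS} and for Brakke flows \cite{Ilmanen}. Rates are well understood as long as the limit is smooth \cite{Chen,DMS,AHM}. In that regime, Bellettini and Paolini \cite{BP} located the interface up to $O(\eps^2|\log\eps|^2)$, and Fischer, Laux, and Simon \cite{FLS} obtained the optimal $L^1$ error $O(\eps)$ by a relative entropy method. Past singularities, the best estimate known to us is due to Alfaro, Droniou, and Matano \cite{ADM}. They trap the layer between two level set flows started at distance $O(\eps|\log\eps|)$, and they also allow ill-prepared data. A linear rate was known for the double obstacle potential, whose profile has no tails \cite{NV}.

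For a smooth potential, the logarithm reflects a real effect: two flat interfaces at a distance which is a small multiple of $\eps|\log\eps|$ annihilate quickly, whereas mean curvature flow does not move them. The purpose of this paper is to show that the linear rate nevertheless survives all singularities.

Let $d\ge2$ and let $\Omega_0\subset\R^d$ be bounded and open with $C^{1,1}$ boundary. We write $\sdist(\cdot,\partial\Omega_0)$ for the signed distance, positive in $\Omega_0$, and we consider the solution of \eqref{AC} with
\begin{align}\label{data}
u_\eps(x,0)=\theta\big(\eps^{-1}\sdist(x,\partial\Omega_0)\big),
\end{align}
where $\theta$ is the equilibrium profile. Let $v$ be the viscosity solution \cite{CGG,ES} of
\begin{align}\label{LS}
\partial_tv=\Delta v-\frac{\nabla v\cdot\nabla^2v\,\nabla v}{|\nabla v|^2},\qquad v(\cdot,0)=\max\{\sdist(\cdot,\partial\Omega_0),-1\}.
\end{align}
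We set $\chi:=1$ on $\{v>0\}$ and $\chi:=-1$ elsewhere, and $\psi_\eps:=\int_0^{u_\eps}\sqrt{2W(s)}\dd s$.

\begin{theorem}\label{Thm1}
Let $W$ be a double-well potential as specified below and let $\gamma\in(0,1)$. There are $C_*=C_*(W,\gamma)$ and $\eps_0>0$ such that for $\eps\le\eps_0$ we have, in all of $\R^d\times[0,\infty)$,
\begin{align}\label{sandwich}
u_\eps\ge\gamma\ \text{ on }\{v\ge C_*\eps\},\qquad u_\eps\le-\gamma\ \text{ on }\{v\le-C_*\eps\}.
\end{align}
Moreover, for all $t\ge0$,
\begin{align}\label{L1}
\|\psi_\eps(\cdot,t)-\chi(\cdot,t)\|_{L^1(\R^d)}\le C\eps+2\,\big|\{|v(\cdot,t)|<C_*\eps\}\big|.
\end{align}
Here $\eps_0$ and $C$ depend only on $W$, $\gamma$, $d$, the diameter of $\Omega_0$, and the radius $r_0$ in the interior and exterior ball condition for $\Omega_0$.
\end{theorem}

Nothing is assumed about the flow at positive times. The last term in \eqref{L1} is $O(\eps)$ while the flow is smooth, and it does not tend to zero if the flow fattens. Generically it is again $O(\eps)$. Denote by $\psi_\eps^s$ and $\chi^s$ the above functions for the parallel set $\{\sdist(\cdot,\partial\Omega_0)>s\}$, where $|s|<s_*:=\frac12\min\{r_0,1\}$.

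\begin{corollary}\label{Cor}
Let $\nu$ be a finite Borel measure on $[0,\infty)$, for instance Lebesgue measure on $[0,T]$ or a Dirac mass. For almost every $s\in(-s_*,s_*)$ there is $C(s)<\infty$ such that, for all small $\eps$,
\[
\int\|\psi_\eps^s(\cdot,t)-\chi^s(\cdot,t)\|_{L^1(\R^d)}\dd\nu(t)\le C(s)\,\eps .
\]
\end{corollary}

If $\partial\Omega_0$ is smooth and strictly mean convex, the flow is given by its arrival time $w$, that is, $\{v(\cdot,t)>0\}=\{w>t\}$. We extend $w$ smoothly across $\partial\Omega_0$ so that it is negative outside $\overline{\Omega_0}$ and constant near infinity. In this case we gain a full order, up to a logarithm.

\begin{theorem}\label{Thm2}
Let $W$ be smooth and let $\partial\Omega_0$ be smooth and strictly mean convex. There is $C=C(W,\Omega_0)$ such that, for small $\eps$ and in all of $\R^d\times[0,\infty)$,
\begin{align}\label{second}
\begin{aligned}
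u_\eps(x,t)&>0\quad\text{if }t\le w(x)-C\eps^2|\log\eps|,\\
u_\eps(x,t)&<0\quad\text{if }t\ge w(x)+C\eps^2|\log\eps|,
\end{aligned}
\end{align}
and
\begin{align}\label{uniform}
\sup_{t\ge0}\|\psi_\eps(\cdot,t)-\chi(\cdot,t)\|_{L^1(\R^d)}\le C\eps .
\end{align}
For a ball, $\eps^2|\log\eps|$ in \eqref{second} cannot be replaced by $o(\eps^2|\log\eps|)$.
\end{theorem}

\begin{remark}
Estimate \eqref{uniform} is the estimate of \cite[Theorem~1]{FLS}, continued through all singularities. The order $\eps$ in \eqref{sandwich} and \eqref{uniform} is optimal already at $t=0$. We do not know whether the integral in Corollary~\ref{Cor} can be replaced by a supremum in time, nor whether a second-order estimate holds without mean convexity. Unlike \cite{FLS}, we rely on the comparison principle.
\end{remark}

Our assumptions on the potential are those of \cite{FLS}: $W\in C^2$ is even, $W(\pm1)=0$, $W(s)\ge c\min\{|s-1|^2,|s+1|^2\}$, and $\int_{-1}^1\sqrt{2W}=2$. The profile $\theta$ is the odd solution of $\theta'=\sqrt{2W(\theta)}$ with $\theta(\pm\infty)=\pm1$.

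To prove Theorem~\ref{Thm1}, we do not build a barrier for \eqref{AC} from the flow. Instead we build a subsolution of \eqref{LS} from $u_\eps$, by taking barycenters of measures of bounded \emph{Lorentzian} variance on a modified graph of $\theta^{-1}(u_\eps)$. This hull fills the thin gaps which cause the logarithm, and it barely changes the initial set. It is motivated by the noncollapsing estimate of Andrews \cite{Andrews} and by the convex envelope method of Alvarez, Lasry, and Lions \cite{ALL}. The proof of Theorem~\ref{Thm2} combines the shape correction of \cite{BP} and the distance function barrier of \cite{ESS} with a logarithmic perturbation of the arrival time.

\section{Definition of the Hull and Subsolution Property}

\subsection{Rescaling and truncating the solution}

From now on we measure lengths in units of $\eps$ and times in units of $\eps^2$, and we always take $\eps$ small. Writing the rescaled solution as $u=\theta(z)$, we have
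\begin{align}\label{zeq}
\partial_tz-\Delta z=b(z)\,(1-|\nabla z|^2),\qquad b:=-\theta''/\theta',
\end{align}
and $z(\cdot,0)$ is the signed distance to the rescaled initial interface. The function $b$ is odd and bounded, and $b(+\infty)=\sqrt{W''(1)}>0$. We fix $b_0\in(0,1]$ and $s_0>0$ such that $b\le-b_0$ on $(-\infty,-s_0]$.

We will use Ilmanen's bound \cite{Ilmanen}
\begin{align}\label{Lip}
|\nabla z|\le1 .
\end{align}
Here is a proof under our assumptions. Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Comparison with planar solutions and with $-\langle x\rangle-C_\eps(1+t)$ shows that $z+|x|$ is bounded on bounded time intervals. At a positive maximum of
\[
z(x,t)-z(y,t)-|x-y|-\delta\big(\langle x\rangle+\langle y\rangle+C't\big)
\]
we would have $t>0$, $x\ne y$, $|\nabla z|=1+O(\delta)$ at both points, and $\Delta z(x)-\Delta z(y)\le2d\delta$. For large $C'$ this contradicts \eqref{zeq}. Letting $\delta\to0$ gives \eqref{Lip}.

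The rest of this section uses only \eqref{zeq} and \eqref{Lip}, so it applies to $-z$ as well. We set
\[
\tau:=\eps^3,\qquad L:=\eps^{-1/4},
\]
and let $r\ge s_0+2$ be a constant to be fixed later. We first truncate $z$ in the manner of \cite{ESS}.

\begin{lemma}\label{LemTrunc}
There are $s_1>r$ and a continuous nondecreasing function $G$ on $[-s_1,\infty)$, of class $C^2$ on $(-s_1,\infty)$, with the following properties.
\begin{enumerate}
\item $G(s)\le s$ everywhere, $G(s)=s$ on $[-r,0]$, $G'\le1$ on $[-r,\infty)$, and $-r-C|\log\eps|\le G\le C|\log\eps|$ with $C=C(W)$.
\item $G(-s_1+s)\ge G(-s_1)+cs^{1/3}$ for some $c>0$ and all small $s>0$.
\item The function $n:=G(z)+r$ satisfies, wherever $z>-s_1$ and $|\nabla n|\le1$,
\[
\partial_tn-\Delta n\le\hat b\,(1-|\nabla n|^2)+\tau,\qquad
\hat b:=\begin{cases}-b_0&\text{if }z\le-s_0,\\ 1+\|b\|_\infty&\text{if }z>-s_0.\end{cases}
\]
\end{enumerate}
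\end{lemma}

\begin{proof}
To the right of $0$, let $G'$ decrease from $1$ to $0$ subject to $-G''\le1-G'+\tau$. To the left of $-r$, let $G=\eta^{-1}$, where $\eta'$ increases from $0$ to $1$ subject to $\eta''\le\frac12b_0(1-\eta')+\frac12\tau$ and vanishes to second order at the left endpoint. Both transitions fit into intervals of length $O(|\log\tau|)$. This gives (1) and (2).

Let $P=|\nabla n|$. Where $z>-s_0$, we have $P\le\min\{G',|\nabla z|\}$ by \eqref{Lip}, and (3) follows from
\[
\partial_tn-\Delta n=G'b(z)(1-|\nabla z|^2)-G''|\nabla z|^2.
\]
Where $z\le-s_0$, we use $\eta''\le b_0(1-\eta'^2)+\tau\eta'$ to obtain
\[
\eta'\,(\partial_tn-\Delta n)=\eta''P^2+b(z)(1-\eta'^2P^2)\le-b_0(1-P^2)+\tau\eta',
\]
and we divide by $\eta'\in(0,1]$.
\end{proof}

\subsection{The subsolution inequality}

For a constant $\kappa\in(0,b_0/4]$ let
\[
Q(n):=e^{-\kappa n},\qquad g(n):=n-Q(n),
\]
so that $g'=1-Q'\ge1$ and $0<-g''\le\kappa g'$. By Lemma~\ref{LemTrunc}(1) we can fix $\kappa=\kappa(W)$ so small that $|g|\le L$ and $g'\le L$ on the range of $n$. We now trade height for horizontal displacement and define
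\[
\mathcal A_t:=\Big\{\big(x+Q(n(x,t))\,e,\ g(n(x,t))\big):\ z(x,t)\ge-s_1,\ |e|\le1\Big\}\subset\R^d\times[-L,L].
\]
Points of $\mathcal A_t$ are written $Y=(y,\zeta)$. For a probability measure $\pi$ on $\mathcal A_t$ with finite second moment, let
\[
m(\pi):=\int y\dd\pi,\qquad\bar\zeta(\pi):=\int\zeta\dd\pi,\qquad\Sigma(\pi):=\int|y-m(\pi)|^2-\zeta^2\dd\pi .
\]
With $\Phi(s):=\max\{s,0\}^3$, the hull is described by the function
\begin{align}\label{DefV}
V(m,t):=\max\Big\{-1,\ \sup_{\pi:\,m(\pi)=m}\Big(\tau\bar\zeta-\Phi(-\bar\zeta)-\Phi(\Sigma-L^3)\Big)\Big\}.
\end{align}
Clearly $V\le\tau L$. Any measure with value larger than $-1$ satisfies
\begin{align}\label{moments}
\bar\zeta>-1,\qquad\int|y-m|^2\dd\pi\le2L^3 .
\end{align}
The union of the sets $\mathcal A_t\times\{t\}$ is closed. Hence, by \eqref{moments}, tightness, and lower semicontinuity of the variance, $V$ is upper semicontinuous and the supremum is attained where $V>-1$. The mean of an integrable vector-valued function lies in the convex hull of its range, so we may take the maximizer to be finitely supported.

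The main step of the paper is the following result.

\begin{theorem}\label{ThmSub}
If $r\ge r_*(W)$, then $V-\eps^{5/2}t$ is a viscosity subsolution of the equation in \eqref{LS} on $\R^d\times(0,\infty)$.
\end{theorem}

\subsection{Properties of optimal measures}

Let $\varphi$ be smooth and let $V-\varphi$ have a local maximum at $(m,t_0)$, with $t_0>0$ and $V(m,t_0)>-1$. Let $\pi=\sum_i\pi_i\delta_{Y_i}$ be optimal, with $\pi_i>0$ and
\[
Y_i=(y_i,\zeta_i)=\big(x_i+Q(n_i)e_i,\ g(n_i)\big),\qquad n_i=n(x_i,t_0).
\]
Then $(\pi,t_0)$ minimizes
\[
J(\pi',t):=\varphi(m(\pi'),t)-\tau\bar\zeta(\pi')+\Phi(-\bar\zeta(\pi'))+\Phi(\Sigma(\pi')-L^3)
\]
among measures $\pi'$ on $\mathcal A_t$ with $(m(\pi'),t)$ close to $(m,t_0)$. We introduce the multipliers
\[
q:=\nabla\varphi(m,t_0),\qquad\mu:=\tau+\Phi'(-\bar\zeta)\in[\tau,4],\qquad\Lambda:=2\Phi'(\Sigma-L^3)\ge0 .
\]
Note that $\Sigma>L^3$ unless $\Lambda=0$. The first variation of $J$ with respect to the measure is
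\[
\mathcal L(y,\zeta):=\tfrac\Lambda2\big(|y-m|^2-\zeta^2\big)+q\cdot(y-m)-\mu\zeta .
\]
We write $\nabla\mathcal L(Y_i)=(\xi_i,-U_i)$ and $g_i'=g'(n_i)$, and we abbreviate
\[
\xi_i=q+\Lambda(y_i-m),\quad U_i=\mu+\Lambda\zeta_i,\quad S_i:=|\xi_i|,\quad N_i:=S_i+(U_i-S_i)g_i' .
\]

\begin{lemma}\label{LemOpt}
Each $Y_i$ minimizes $\mathcal L$ on $\mathcal A_{t_0}$, and
\begin{align}\label{hyperboloid}
S_i^2=|q|^2+\Lambda^2(\Sigma+\zeta_i^2)+2\Lambda\mu(\zeta_i-\bar\zeta).
\end{align}
The number $k:=U_i^2-S_i^2$ is nonnegative and independent of $i$. Furthermore,
\begin{align}\label{sizes}
\Lambda\le2\mu L^{-3/2},\qquad\tfrac12\mu\le U_i\le2\mu,\qquad S_i\le U_i\le N_i,
\end{align}
and for all $i$ we have $z(x_i,t_0)>-s_1$ and $\xi_i=N_i\nabla n(x_i,t_0)$.
\end{lemma}

\begin{proof}
Moving a little mass to an arbitrary point of $\mathcal A_{t_0}$ shows that
\[
\mathcal L\ge\int\mathcal L\dd\pi=\tfrac\Lambda2\Sigma-\mu\bar\zeta\quad\text{on }\mathcal A_{t_0},
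\]
necessarily with equality at each $Y_i$. Expanding $|\xi_i|^2$ and inserting this equality gives \eqref{hyperboloid}, which shows that $k$ does not depend on $i$.

Minimality with respect to $e$ gives $\xi_i=-S_ie_i$, with $|e_i|=1$ if $S_i>0$. Hence the derivative of $\mathcal L(x+Q(n)e_i,g(n))$ with respect to $n$ at $(x_i,n_i)$ equals $-S_iQ'-U_ig'=-N_i$. Whenever $z(x_i,t_0)>-s_1$, minimality with respect to $x$ therefore gives $\xi_i=N_i\nabla n$.

Choose $j$ with $\zeta_j\ge\bar\zeta>-1$. Then $n_j>0$, so that $z(x_j,t_0)>-r$ and $g_j'\le\frac54$. By \eqref{Lip} we have $|\nabla n|\le1$ at this point, and thus $|N_j|\ge S_j$. By \eqref{hyperboloid}, $S_j\ge\Lambda L^{3/2}$. If $S_j>0$, then $U_j>-\Lambda$ implies
\[
N_j\ge-\tfrac54\Lambda-\tfrac14S_j>-S_j .
\]
Hence $N_j\ge S_j$, which means $U_j\ge S_j$. If $S_j=0$, then $\Lambda=0$ and $U_j=\mu>S_j$. In both cases $k\ge0$ and $\mu\ge\Lambda(L^{3/2}-L)$. Since $|\zeta_i|\le L$, this yields \eqref{sizes}.

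Finally, suppose that $z(x_i,t_0)=-s_1$ for some $i$. If $\nabla z\ne0$ at this point, or if $\nabla^2z$ has a positive eigenvalue there, then $z(x_i+h,t_0)\ge-s_1+c|h|^2$ along a sequence $h\to0$. By Lemma~\ref{LemTrunc}(2), $n$ increases by at least $c|h|^{2/3}$. As $N_i>0$, this contradicts the minimality of $\mathcal L(Y_i)$. Hence $\partial_tz=\Delta z+b(-s_1)<0$ at all such points. Now keep all $x_i$, $e_i$, $\pi_i$ fixed and pass to the time $t_0-s$. At these points $n$ increases by amounts $\delta_i\to0$ with $\delta_i\ge cs^{1/3}$, while the other atoms move by $O(s)$. Thus $J$ changes by $-\sum\pi_iN_i\delta_i+o(\max\delta_i)+O(s)<0$, a contradiction.
\end{proof}

\subsection{Time evolution of the hull}

By Lemma~\ref{LemOpt}, the functions
\[
\mathcal Y_i(x,t):=\big(x+Q(n(x,t))e_i,\ g(n(x,t))\big),\qquad\ell_i:=\mathcal L\circ\mathcal Y_i
\]
are of class $C^{2,1}$ near $(x_i,t_0)$, and $\ell_i(\cdot,t_0)$ has a local minimum at $x_i$. Set $P_i:=|\nabla n(x_i,t_0)|=S_i/N_i\le1$. Let $\Gamma_i$ be the symmetric matrix with eigenvalue $\sigma_i:=1+(g_i'-1)P_i\ge1$ in the direction $\xi_i$ and eigenvalue $1$ on $\xi_i^\perp$. Since $g_i'P_i/\sigma_i=S_i/U_i$, the spatial differential of $\mathcal Y_i$ at $(x_i,t_0)$ is
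\begin{align}\label{Ti}
T_ih=\big(\Gamma_ih,\ U_i^{-1}\xi_i\cdot\Gamma_ih\big).
\end{align}

\begin{lemma}\label{LemVar}
Let $\omega$ be a unit vector with $q=|q|\omega$, and let $\Pi:=\mathrm{Id}-\omega\otimes\omega$. Then, at $(m,t_0)$,
\[
\partial_t\varphi-\tr(\Pi\nabla^2\varphi)\le\sum_i\pi_i\mathcal E_i,\qquad
\mathcal E_i:=(\Delta\ell_i-\partial_t\ell_i)(x_i,t_0)-(d-1)\Lambda .
\]
\end{lemma}

\begin{proof}
Varying only the time in $J$ gives $\partial_t\varphi=-\sum\pi_i\partial_t\ell_i$. For the spatial variation, we need to move $m$ tangentially without changing $\bar\zeta$.

Let $\mathcal X\subset\R^{d+1}$ be the span of the vectors $Y_i-(m,\bar\zeta)$, and let $(\alpha,\beta)\perp\mathcal X$. Then $\alpha\cdot\xi_i=\alpha\cdot q-\Lambda\beta(\zeta_i-\bar\zeta)$. With $\beta_i:=\beta/U_i$, identity \eqref{hyperboloid} gives
\begin{align*}
|\alpha+\beta_i\xi_i|^2
&=|\alpha|^2+2\beta_i\,\alpha\cdot q+\beta_i^2\big(S_i^2-2\Lambda U_i(\zeta_i-\bar\zeta)\big)\\
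&=|\alpha+\beta_iq|^2+\beta_i^2\Lambda^2\big(\Sigma-\zeta_i^2+2\zeta_i\bar\zeta\big)\ \ge\ |\Pi\alpha|^2 .
\end{align*}
In the last step we used that $\Lambda=0$ or $\Sigma>L^3\ge3L^2$. By \eqref{Ti} and $\Gamma_i\ge\mathrm{Id}$, it follows that $|T_i^*(\alpha,\beta)|\ge|\Pi\alpha|$. Hence there is a linear contraction $K_i$ of $\R^d$ with
\[
K_iT_i^*(\alpha,\beta)=\Pi\alpha\qquad\text{for all }(\alpha,\beta)\perp\mathcal X .
\]

Let $f\perp\omega$ be a unit vector and set $h_i:=K_i^*f$. Then $(f,0)-T_ih_i\in\mathcal X$ for each $i$. We can therefore find numbers $\dot\pi_i$ with
\[
\sum_i\dot\pi_i=0,\qquad\sum_i\dot\pi_iY_i+\sum_i\pi_iT_ih_i=(f,0).
\]
Let $\pi_s$ give the mass $\pi_i+s\dot\pi_i$ to $\mathcal Y_i(x_i+sh_i,t_0)$, and denote derivatives at $s=0$ by primes. Then $m'=f$ and $\bar\zeta'=0$. Since all $\ell_i(\cdot,t_0)$ have the same minimal value, we get
\begin{align*}
&\tfrac\Lambda2\big(\Sigma(\pi_s)+|m(\pi_s)-m|^2\big)+q\cdot(m(\pi_s)-m)-\mu\bar\zeta(\pi_s)\\
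&\qquad=\int\mathcal L\dd\pi_s=\min_{\mathcal A_{t_0}}\mathcal L+\frac{s^2}2\sum_i\pi_i\,h_i\cdot\nabla^2\ell_i\,h_i+o(s^2).
\end{align*}
The first-order terms show that $\Lambda\Sigma'=0$. As $\Phi''$ vanishes where $\Phi'$ does, no terms containing $\Phi''$ appear in $J''$. Hence
\[
0\le J''=f\cdot\nabla^2\varphi\,f-\Lambda+\sum_i\pi_i\,h_i\cdot\nabla^2\ell_i\,h_i .
\]
We sum over an orthonormal basis of $\omega^\perp$ and use $\nabla^2\ell_i\ge0$ and $\|K_i\|\le1$. This gives $\tr(\Pi\nabla^2\varphi)\ge(d-1)\Lambda-\sum\pi_i\Delta\ell_i$.
\end{proof}

\subsection{Auxiliary computation}

We now estimate $\mathcal E_i$, dropping the index. By the chain rule, \eqref{Ti}, and $Q''=-g''$,
\[
\mathcal E=N(\partial_tn-\Delta n)-(U-S)g''P^2+\Lambda(\sigma^2-g'^2P^2).
\]
The last term is where the Lorentzian signature matters, for it vanishes when $P=1$. Indeed,
\[
N(1-P)=(U-S)g',\qquad\sigma^2-g'^2P^2=(1-P)(\sigma+g'P)\le2g'(1-P).
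\]
By \eqref{sizes} we have $2\Lambda g'/N\le8L^{-1/2}$ and $N\le Ug'\le8L$. Lemma~\ref{LemTrunc}(3) therefore yields
\begin{align}\label{Ei}
\mathcal E\le(U-S)\,g'\Big[\hat b\,(1+P)+\kappa+8L^{-1/2}\Big]+8\tau L .
\end{align}

\subsection{Derivation of the subsolution inequality}

\begin{proof}[Proof of Theorem~\ref{ThmSub}]
At a contact point with $V=-1$ the test function has a local minimum, and there is nothing to prove. Otherwise, by Lemma~\ref{LemVar}, it suffices to show that $\sum\pi_i\mathcal E_i\le\eps^{5/2}$.

Call an atom \emph{outer} if $z(x_i,t_0)\le-s_0$, and \emph{inner} otherwise. For outer atoms the bracket in \eqref{Ei} is at most $-b_0/2$. For inner atoms $n_i\ge r-s_0>0$, so $g_i'$ times the bracket is at most some $C_0=C_0(W)$. Thus
\begin{align}\label{sum}
\sum_i\pi_i\mathcal E_i\le C_0\sum_{\rm inner}\pi_i(U_i-S_i)-\frac{b_0}2\sum_{\rm outer}\pi_ig_i'(U_i-S_i)+8\tau L .
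\end{align}
If $\bar\zeta\ge0$, then $\mu=\tau$, and the right-hand side is at most $2C_0\tau+8\tau L\le\eps^{5/2}$.

Let $\bar\zeta<0$. Inner atoms satisfy $\zeta_i\ge r-s_0-1$. All atoms satisfy $-\zeta_i\le2Q(n_i)/\kappa\le2g_i'/\kappa^2$. Consequently,
\[
(r-s_0-1)\sum_{\rm inner}\pi_i\le\frac2{\kappa^2}\sum_{\rm outer}\pi_ig_i' .
\]
Moreover, the numbers $U_i-S_i=k/(U_i+S_i)$ all lie between $k/(4\mu)$ and $2k/\mu$, by \eqref{sizes}. If $r$ is large in terms of $W$, the two sums in \eqref{sum} therefore add up to a nonpositive number.
\end{proof}

\section{Estimate for the Interface Error}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
We fix $r\ge\max\{r_*(W),s_0+2\}$ such that $\theta(r-1)\ge\gamma$. Let $z_0:=z(\cdot,0)$, and let $v$ be rescaled like a length.

\emph{Step 1: The hull at time zero.} We claim that $V(m,0)>-1$ implies $z_0(m)\ge-r-2$. Since $G(s)\le s$ and $z_0$ is $1$-Lipschitz, we have $\zeta\le z_0(y)+r$ on $\mathcal A_0$. By \eqref{moments}, an optimal measure satisfies $\int z_0(y)\dd\pi\ge-r-1$.

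Suppose that $z_0(m)=-\delta<0$ and let $\varrho:=r_0/\eps$. The bound $\int z_0\dd\pi\le-\delta+(2L^3)^{1/2}$ excludes $\delta>\varrho/2$. Hence the exterior ball condition provides a point $p$ with $|m-p|=\varrho-\delta$ and $z_0\le|\cdot-p|-\varrho$. Therefore
\[
-r-1\le\sqrt{(\varrho-\delta)^2+2L^3}-\varrho\le-\delta+\frac{2L^3}{\varrho}\le-\delta+1 ,
\]
which proves the claim.

\emph{Step 2: Comparison.} Let $\Xi$ be continuous and nondecreasing, with $\Xi=-1$ on $(-\infty,-r-3]$ and $\Xi=0$ on $[-r-2,\infty)$. Then $\Xi(v)$ solves the level set equation \cite{CGG,ES}. By Step~1 we have $V\le\Xi(v)+\tau L$ at $t=0$. The same holds for large $|x|$, where $V=-1$. Theorem~\ref{ThmSub} and the comparison principle \cite{CGG} give
\[
V\le\Xi(v)+\tau L+\eps^{5/2}t .
\]
Choose $T$, depending on the diameter of $\Omega_0$, such that $v\equiv-1/\eps$ for $t\ge T\eps^{-2}$. Up to this time we obtain $V<0$ on $\{v\le-r-3\}$.

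On the other hand, if $z(x,t)\ge1-r$, then $g(n(x,t))\ge0$, and the Dirac mass at $(x,g(n(x,t)))$ shows that $V(x,t)\ge0$. Hence $z<1-r$ on $\{v\le-r-3\}$. This persists for $t\ge T\eps^{-2}$, because the constant $1-r$ is a supersolution of \eqref{zeq}.

The same argument applies to $-z$ and $-v$, with the interior ball condition. For large $|x|$ we now use $V\le\tau L$ and $\Xi(-v)=0$. This proves \eqref{sandwich} with $C_*=r+3$.

\emph{Step 3: The $L^1$ estimate.} We return to the original variables. The energy $\int\frac\eps2|\nabla u_\eps|^2+\frac1\eps W(u_\eps)\dd x$ is nonincreasing, and it is bounded uniformly in $\eps$ at $t=0$. Since $1-|\psi_\eps|\le C(1-|u_\eps|)^2\le CW(u_\eps)$, we get
\begin{align}\label{layer}
\|\psi_\eps-\chi\|_{L^1}\le C\eps+2\,|\{u_\eps\chi\le0\}|
\end{align}
at every time. Now \eqref{L1} follows from \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
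The parallel sets satisfy both ball conditions with radius $r_0/2$. Near the level zero, their level set function is $v-s$. Consider the finite measure
\[
\mathfrak m(I):=\int|\{v(\cdot,t)\in I\}|\dd\nu(t),\qquad I\subset(-1,\infty).
\]
By \eqref{L1}, the integral in question is at most $C\eps+2\mathfrak m((s-C_*\eps,s+C_*\eps))$. The Hardy--Littlewood maximal function of $\mathfrak m$ is finite almost everywhere.
\end{proof}

\section{Second-Order Estimate for Mean Convex Flows}

\subsection{Perturbing the arrival time}

Let $\Omega_0$ be as in Theorem~\ref{Thm2}. We use the rescaled variables again, so that $\lambda:=|\nabla w|\le C/\eps$ and $|w|\le C/\eps^2$. Let $A$ be the second fundamental form of the level sets of $w$, and let $H=1/\lambda$ be their mean curvature. We need three known facts.

\begin{enumerate}
\item[(F1)] The function $w$ is of class $C^{1,1}$. In $\Omega_0$, its critical set is the singular set of the flow, which is a null set. Away from the critical set, $w$ is smooth and solves
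\[
\mathcal F[w]:=|\nabla w|\operatorname{div}\frac{\nabla w}{|\nabla w|}=-1\quad\text{in }\Omega_0,
\]
and $|\nabla_\Gamma^jA|\le C_jH^{j+1}$, where $\nabla_\Gamma$ is the tangential derivative \cite{HK,CM}. Consequently $|\nabla^jw|\le C_j\lambda^{2-j}$ for $j\ge2$.
\item[(F2)] There is $\delta_0>0$ with the following property. If $H/\eps$ is large at a regular point and the $d-2$ smallest principal curvatures add up to less than $\delta_0H$, then the flow there is so close to a round cylinder $\R^{d-2}\times\mathbb S^1$ that $|\nabla_\Gamma\log H|^2\le\frac12|A|^2$. This is the cylindrical estimate of \cite{HK} with $k=d-1$.
\item[(F3)] In the original variables, $\int_0^\infty\int_{\{w=t\}}|A|^{5/2}\dd\mathcal H^{d-1}\dd t<\infty$ \cite{CHN}.
\end{enumerate}
The bounds on $\nabla^jw$ hold for the extension of $w$ as well. Since $\mathcal F[w]+1$ vanishes to infinite order on $\partial\Omega_0$, it is $O(\eps^3)$ on the collar $\{-1/\eps\le w\le0\}$.

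\begin{lemma}\label{LemPert}
There are $c,C_1,C_2>0$ such that $\phi_0:=\log\lambda+C_1\lambda^2|A|^2-C_2\eps^2w$ satisfies
\[
\mathcal F'[w]\phi_0\ge c\lambda^{-2}\qquad\text{on }\{\lambda>0,\ w\ge-1/\eps\},
\]
where $\mathcal F'[w]$ is the linearization of $\mathcal F$ at $w$.
\end{lemma}

\begin{proof}
By homogeneity $\mathcal F'[w]w=\mathcal F[w]$, so the last term of $\phi_0$ contributes $C_2\eps^2(1+O(\eps^3))$. Where $\lambda\ge c/\eps$, in particular on the collar, the other terms contribute $O(\eps^2)$. There it suffices to choose $C_2$ large at the end.

At the remaining points $H/\eps$ is large. In $\Omega_0$ we have
\[
\mathcal F'[w]=\Delta_\Gamma+2\nabla_\Gamma\log H\cdot\nabla_\Gamma-\partial_t,
\]
where $\partial_t$ is the normal time derivative along the flow. Huisken's evolution equations \cite{Huisken} for $H$ and $|A|^2/H^2$ give
\[
\mathcal F'[w]\big(\log\lambda+C_1\lambda^2|A|^2\big)=|A|^2-|\nabla_\Gamma\log H|^2+2C_1|\nabla_\Gamma(A/H)|^2 .
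\]
If (F2) applies, this is at least $\frac12|A|^2$. Otherwise two principal curvatures are at least $\delta_0H/d$. In a principal frame, the Codazzi equations give, for $i\ne j$,
\[
|\kappa_i\,\partial_j\log H|\le2H\,|\nabla_\Gamma(A/H)| .
\]
Thus $|\nabla_\Gamma\log H|\le C|\nabla_\Gamma(A/H)|$, and we choose $C_1$ accordingly. Finally, $|A|^2\ge\lambda^{-2}/d$.
\end{proof}

\subsection{Construction of the barriers}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Let $\lambda_*$ be a large constant, fixed before $\eps$. The constants $c$, $C$, $M$ in Steps 1--3 do not depend on it. We set
\[
K:=\lambda_*^{7/4},\qquad R:=\lambda_*^{1/2},\qquad\phi:=K(\phi_0-\log\lambda_*)=K\big(\log(\lambda/\lambda_*)+O(1)\big).
\]
Fix $M\ge4$ such that $\phi\le-K$ for $\lambda\le4\lambda_*/M$ and $\phi\ge K$ for $\lambda\ge M\lambda_*/4$. By (F1) there are smooth functions $\rho$ and $a$ on $\R^d$ such that $\rho$ is comparable to $\lambda_*+\lambda$, $a=|A|^2$ for $\lambda\ge\lambda_*/(2M)$, and
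\[
|\nabla^j\rho|\le C\rho^{1-j},\qquad|\nabla^ja|\le C\rho^{-2-j}\qquad(0\le j\le2).
\]
Let $\ell:=\rho^{1/4}$. We fix a sign $\varsigma=\pm1$ and set $\delta:=C_3|\log\eps|$, where $C_3$ is large depending on $\lambda_*$. For $t\ge-\varsigma\delta$ we construct a barrier for $\varsigma u(\cdot,t+\varsigma\delta)$.

\emph{Step 1: Two distance functions.} On $\{\lambda\ge\lambda_*/M\}$, let $D_1$ be the signed distance to $\{\tilde w=t\}$, where $\tilde w:=w-\varsigma\phi$, taken positive where $\varsigma(\tilde w-t)>0$. Only the values $|D_1|\le2\ell\ll\lambda$ will matter, so this is a local definition. Since $|\nabla^j\phi|\le CK\lambda^{-j}$ for $j\ge1$ and $K\ll\lambda^2$, the function $D_1$ is smooth in this range. On $\{\lambda\le M\lambda_*\}$, let
\[
D_2:=\dist\big(\cdot,\{\varsigma(w-t)\le0\}\big)-R .
\]
We claim that, at each point where $|D_j|\le2\ell$, the function $D_j$ is touched from above, in a backward neighborhood, by a smooth function $D$ which satisfies at that point
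\begin{align}\label{Dineq}
|\nabla D|=1,\qquad\partial_tD-\Delta D\ge aD+\rho^{-3}\big(c\lambda_*^{3/2}-CD^2\big).
\end{align}

For $j=1$ we take $D=D_1$. Lemma~\ref{LemPert} gives
\[
-\varsigma(\mathcal F[\tilde w]+1)\ge cK\lambda^{-2}-CK^2\lambda^{-4}-C\eps^3\ge\tfrac c2K\lambda^{-2}.
\]
With the principal curvatures $\tilde\kappa_i$ of $\{\tilde w=t\}$ at the nearest point, we have
\[
\partial_tD_1-\Delta D_1=\frac{-\varsigma(\mathcal F[\tilde w]+1)}{|\nabla\tilde w|}+\sum_i\frac{D_1\tilde\kappa_i^2}{1-D_1\tilde\kappa_i},
\]
where the first term is also evaluated at the nearest point. Since $\sum\tilde\kappa_i^2=a+O(K\lambda^{-4}+|D_1|\lambda^{-3})$, we obtain \eqref{Dineq}.

For $j=2$, let $y$ be a nearest point to $x$. Then $w(y)=t$, $s:=|x-y|\in[R/2,2R]$, and $\lambda(y)\le C\lambda_*$. Suppose first that $y$ is regular. Let $D(x',t')$ be $\frac s2-R$ plus the distance from $x'-\frac12(x-y)$ to $\{w=t'\}$ near $y$. As $s\kappa_i\le1$ and $\max|\kappa_i|\ge c/\lambda_*$, this function is smooth and
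\[
\partial_tD-\Delta D=\sum_i\frac{\frac s2\kappa_i^2}{1-\frac s2\kappa_i}\ge cR\lambda_*^{-2}.
\]
This implies \eqref{Dineq}, because $\rho$ is comparable to $\lambda_*$ here and $|aD|\le C\lambda_*^{-7/4}$.

If $\varsigma=1$, then $y$ is always regular: comparison with a shrinking ball gives $w\ge t+(s^2-|\cdot-x|^2)/(2d-2)$ on $B_s(x)$. If $\varsigma=-1$ and $\nabla w(y)=0$, then (F1) gives $\{w\ge t'\}\supset B_{c\sqrt{t-t'}}(y)$ for $t'<t$. In that case $D=|x'-y|-R-N(t-t')$ is admissible for arbitrarily large $N$, and the claim follows.

\emph{Step 2: Gluing.} Let $\theta_2$ be the bounded odd solution of
\[
-\theta_2''+W''(\theta)\theta_2=-s\,\theta'(s).
\]
It is given by $\theta_2=\theta'f$ with $(\theta'^2f')'=s\theta'^2$, and it satisfies $|\theta_2|+|\theta_2'|\le C(1+s^2)\theta'$. Let $\eta_0$ be an even cutoff, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define
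\[
\Theta(s,x):=\sgn s+\eta_0(s/\ell)\big(\theta(s)+a\,\theta_2(s)-\sgn s\big).
\]
This function is smooth, nondecreasing in $s$, and equal to $\sgn s$ for $|s|\ge\ell$. We set
\[
\bar u:=\min\{\Theta(D_1,\cdot),\Theta(D_2,\cdot)\}+\rho^{-3},
\]
where each entry is omitted outside its domain. We check that neither entry matters near the boundary of its domain.

Let $\lambda_*/M\le\lambda(x)\le2\lambda_*/M$, so that $\phi<0$ near $x$. If $D_1<\ell$, there is a point within distance $\ell$ of $x$ at which $\varsigma(w-t)\le\phi<0$. Hence $D_2\le\ell-R<-\ell$. So in every case $\Theta(D_2)\le\Theta(D_1)$.

Let $M\lambda_*/2\le\lambda(x)\le M\lambda_*$, so that $\phi\ge K$ near $x$. If $D_2<\ell$, then $\varsigma(w-t)\le C\lambda_*R<K$ on $B_\ell(x)$. Hence $D_1\le-\ell$. So in every case $\Theta(D_1)\le\Theta(D_2)$.

It follows that $\bar u$ is lower semicontinuous. It is also continuous from the past, because $w$ has no local minimum in $\Omega_0$.

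\emph{Step 3: The supersolution property.} Where the active distance function has modulus larger than $2\ell$, we have $\bar u=\pm1+\rho^{-3}$, which is a strict supersolution. Elsewhere, $\hat u:=\Theta(D,\cdot)+\rho^{-3}$ touches $\bar u$ from above, with $D$ from Step~1. The cutoff causes errors of order $e^{-c\ell}$. In $\partial_t\hat u-\Delta\hat u+W'(\hat u)$, the term $aD\theta'(D)$ coming from \eqref{Dineq} cancels against $a(-\theta_2''+W''(\theta)\theta_2)$. What remains is
\[
\partial_t\hat u-\Delta\hat u+W'(\hat u)\ge\rho^{-3}\Big[\big(c\lambda_*^{3/2}-C(1+D^2)\big)\theta'(D)+W''(\theta(D))-C\rho^{-1}\Big].
\]
For $|D|$ larger than a constant, the bracket is positive because $W''(\pm1)>0$ and $\theta'$ decays exponentially. For the remaining $D$, it is positive once $\lambda_*$ is large.

\emph{Step 4: Comparison.} Consider the initial time $t=-\varsigma\delta$. Near $\partial\Omega_0$, both $\lambda$ and $\rho$ are comparable to $1/\eps$, and $|\phi|\le CK|\log\eps|\le\delta/2$. Hence $D_1\ge\varsigma z_0+\eps$ wherever $|D_1|\le2\ell$. This shift dominates the correction $a\theta_2=O(\eps^{3/2})\theta'$, and $\rho^{-3}\ge c\eps^3$ dominates the exponential tails. Thus $\bar u>\varsigma u(\cdot,0)$ on $\R^d$.

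The strict inequality also holds for large $|x|$ on bounded time intervals, and by Step~3 there is no first point of contact. Therefore
\[
\varsigma u(x,t+\varsigma\delta)\le\bar u(x,t)\qquad\text{for all }t\ge-\varsigma\delta .
\]
Now let $\varsigma(w(x)-t)\le0$. If $\lambda(x)\le M\lambda_*$, then $D_2=-R$ and $\bar u=-1+\rho^{-3}<0$. Otherwise $\phi\ge K$, so that $D_1\le-cK/\lambda$ and $\bar u\le-c\min\{1,K/\lambda\}+C\lambda^{-3}<0$. Scaling back gives \eqref{second}.

\emph{Step 5: The $L^1$ estimate.} In the original variables, let $h:=C\eps^2|\log\eps|$. We use the coarea formula, H\"older's inequality, (F3), and the bound on the area of the level sets to get
\[
|\{|w-t|\le h\}\cap\Omega_0|=\int_{\max\{t-h,0\}}^{t+h}\int_{\{w=s\}}H\dd\mathcal H^{d-1}\dd s\le Ch^{3/5}\le C\eps .
\]
The part outside $\Omega_0$ has volume $O(h)$. Now \eqref{uniform} follows from \eqref{layer} and \eqref{second}.

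\emph{Step 6: Sharpness.} Let $\Omega_0$ be the unit ball; other radii follow by scaling. We use the rescaled variables. Set $m_2:=\int s^2\theta'^2\big/\int\theta'^2$, and let $\theta_3=O((1+|s|^3)\theta')$ solve
\[
-\theta_3''+W''(\theta)\theta_3=(m_2-s^2)\theta' .
\]
Let $\varrho(t)$ be given by
\[
\dot\varrho=-(d-1)\Big(\frac1\varrho+\frac{m_2}{2\varrho^3}\Big),\qquad\varrho(0)=\frac1\eps+\eps .
\]
With $D:=\varrho-|x|$, consider
\[
\bar u:=\theta(D)+(d-1)\big(\varrho^{-2}\theta_2(D)+\varrho^{-3}\theta_3(D)\big)+\varrho^{-7/2},
\]
cut off at $|D|=\varrho^{1/4}$ as in Step~2. Expanding $\partial_tD-\Delta D=\dot\varrho+(d-1)/(\varrho-D)$, we find
\[
\partial_t\bar u-\Delta\bar u+W'(\bar u)=\frac{(d-1)m_2}{2\varrho^3}\,\theta'(D)+\frac{W''(\theta(D))}{\varrho^{7/2}}+O(\varrho^{-4}).
\]
This is positive as long as $\varrho\ge\varrho_0$, for a large constant $\varrho_0$. As in Step~4, $\bar u\ge u$ initially, and hence until $\varrho$ reaches $\varrho_0$. That happens at the time
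\[
t_1=\frac1{2(d-1)\eps^2}-\frac{m_2}{2(d-1)}|\log\eps|+O(1).
\]
At a point with $|x|=\varrho_0+1$ we therefore have $u(x,t_1)<0$, although $w(x)-t_1=\frac{m_2}{2(d-1)}|\log\eps|+O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} M.~Alfaro, J.~Droniou, and H.~Matano. Convergence rate of the Allen-Cahn equation to generalized motion by mean curvature. \emph{J. Evol. Equ.} 12 (2012).

\bibitem{AHM} M.~Alfaro, D.~Hilhorst, and H.~Matano. The singular limit of the Allen-Cahn equation and the FitzHugh-Nagumo system. \emph{J. Differential Equations} 245 (2008).

\bibitem{ALL} O.~Alvarez, J.-M.~Lasry, and P.-L.~Lions. Convex viscosity solutions and state constraints. \emph{J. Math. Pures Appl.} 76 (1997).

\bibitem{Andrews} B.~Andrews. Noncollapsing in mean-convex mean curvature flow. \emph{Geom. Topol.} 16 (2012).

\bibitem{BP} G.~Bellettini and M.~Paolini. Quasi-optimal error estimates for the mean curvature flow with a forcing term. \emph{Differential Integral Equations} 8 (1995).

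\bibitem{CHN} J.~Cheeger, R.~Haslhofer, and A.~Naber. Quantitative stratification and the regularity of mean curvature flow. \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{Chen} X.~Chen. Generation and propagation of interfaces for reaction-diffusion equations. \emph{J. Differential Equations} 96 (1992).

\bibitem{CGG} Y.-G.~Chen, Y.~Giga, and S.~Goto. Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations. \emph{J. Differential Geom.} 33 (1991).

\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi~II. Differentiability of the arrival time. \emph{Comm. Pure Appl. Math.} 69 (2016).

\bibitem{DMS} P.~de~Mottoni and M.~Schatzman. Geometrical evolution of developed interfaces. \emph{Trans. Amer. Math. Soc.} 347 (1995).

\bibitem{ESS} L.~C.~Evans, H.~M.~Soner, and P.~E.~Souganidis. Phase transitions and generalized motion by mean curvature. \emph{Comm. Pure Appl. Math.} 45 (1992).

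\bibitem{ES} L.~C.~Evans and J.~Spruck. Motion of level sets by mean curvature.~I. \emph{J. Differential Geom.} 33 (1991).

\bibitem{FLS} J.~Fischer, T.~Laux, and T.~M.~Simon. Convergence rates of the Allen-Cahn equation to mean curvature flow: A short proof based on relative entropies. \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem{HK} R.~Haslhofer and B.~Kleiner. Mean curvature flow of mean convex hypersurfaces. \emph{Comm. Pure Appl. Math.} 70 (2017).

\bibitem{Huisken} G.~Huisken. Flow by mean curvature of convex surfaces into spheres. \emph{J. Differential Geom.} 20 (1984).

\bibitem{Ilmanen} T.~Ilmanen. Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature. \emph{J. Differential Geom.} 38 (1993).

\bibitem{NV} R.~H.~Nochetto and C.~Verdi. Convergence of double obstacle problems to the generalized geometric motion of fronts. \emph{SIAM J. Math. Anal.} 26 (1995).

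\end{thebibliography}

\end{document}
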